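\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\con}{\mathfrak c}
\newcommand{\om}{\omega}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\sub}{\subseteq}
\newcommand{\res}{{\restriction}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{clm}{Claim}

\begin{document}

\title{The Gelfand--Phillips property without convergent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in $\ZFC$ an infinite compact space $K$ without non-trivial convergent sequences such that $C(K)$ has the Gelfand--Phillips property. This answers a question of Drewnowski and Emmanuele, for which only consistent examples were known, and solves a problem of Banakh and Gabriyelyan. In fact every countable subset of $K$ is $C^*$-embedded, while $C(K)$ is $1$-Plichko, the space of probability measures on $K$ is Valdivia compact, and $K$ is $\kappa$-metrisable. The weight of $K$ is $\con^+$, and for these stronger properties it cannot be lowered to $\con$ in $\ZFC$.
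\end{abstract}
\maketitle

\section{Introduction}\label{introduction}
\noindent
All compact spaces below are Hausdorff. For such a space $K$ we write $C(K)$ for the Banach space of continuous real functions on $K$, and $P(K)$ for the space of Radon probability measures on $K$ with the weak$^*$ topology. A convergent sequence is \emph{non-trivial} if it is not eventually constant.

A bounded subset $B$ of a Banach space $X$ is \emph{limited} if every weak$^*$ null sequence in $X^*$ tends to zero uniformly on $B$. The space $X$ has the \emph{Gelfand--Phillips property} if all its limited subsets are relatively norm compact. Separable spaces have this property \cite{Gelfand}, whereas $\ell_\infty=C(\beta\om)$ does not.

For $X=C(K)$ the property demands many convergent sequences of measures, and the usual way to get them is from convergent sequences of points. Following \cite{DS}, call a topological space \emph{selectively sequentially pseudocompact} if for all non-empty open sets $U_0,U_1,\dots$ there are points $x_n\in U_n$ such that $(x_n)_n$ has a convergent subsequence. It is known that $C(K)$ has the Gelfand--Phillips property in each of the following cases:
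\begin{itemize}
\item $K$ has a dense subset in which every sequence has a subsequence convergent in $K$ (see \cite{Drewnowski});
\item $K$ is selectively sequentially pseudocompact (see \cite[Theorem 4.1]{DE});
\item $P(K)$ is selectively sequentially pseudocompact (see \cite[Corollary 2.2]{BG1}).
\end{itemize}
In the first two cases $K$, if infinite, contains a non-trivial convergent sequence. Drewnowski and Emmanuele \cite{DE} asked in 1989 whether $C(K)$ can have the Gelfand--Phillips property for an infinite $K$ with no such sequence. Banakh and Gabriyelyan \cite[Problem 2.7]{BG1} asked whether such a $K$ can even satisfy the third condition. The following consistency results are known; see \cite{BG1,BG2} for the history.

\begin{thm}[Schlumprecht \cite{Schlumprecht}; Banakh and Gabriyelyan \cite{BG2}]\label{known}
Under the continuum hypothesis there is an infinite compact space $K$ without non-trivial convergent sequences such that $C(K)$ has the Gelfand--Phillips property. Under $\diamondsuit$ there is such a space for which $P(K)$ is selectively sequentially pseudocompact.
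\end{thm}

\noindent
As is pointed out in \cite[Remark 2.8]{BG1}, what remained open was the existence of an example in $\ZFC$. We give one with considerably stronger properties.

A set $Y\sub K$ is \emph{$C^*$-embedded} if every bounded continuous real function on $Y$ extends continuously to $K$. A Banach space $X$ is \emph{$1$-Plichko} if it has a linearly dense subset $M$ such that the functionals vanishing at all but countably many points of $M$ form a $1$-norming subspace of $X^*$. A compact space is \emph{Valdivia} if it embeds in a Tychonoff cube so that its countably supported points are dense in it. Finally, a compact space is \emph{openly generated} if it is the limit of a continuous $\sigma$-complete inverse system of metrisable compacta with open projections. By Shchepin's theorem these are exactly the $\kappa$-metrisable compacta (see \cite{Shchepin1,Shchepin2}).

\begin{thm}\label{main}
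There is in $\ZFC$ a zero-dimensional compact space $K$ of weight $\con^+$ such that
\begin{itemize}
\item[(1)] every countable subset of $K$ is $C^*$-embedded, and so $K$ has no non-trivial convergent sequences;
\item[(2)] $C(K)$ has the Gelfand--Phillips property and $P(K)$ is selectively sequentially pseudocompact;
\item[(3)] $C(K)$ is $1$-Plichko and $P(K)$ is Valdivia;
\item[(4)] $K$ is openly generated.
\end{itemize}
\end{thm}

\noindent
Parts (1) and (2) answer both questions. Part (3) should be compared with a result of Banakh and Kubi\'s \cite{BK}, who answered a question of Kalenda by showing that $P(K)$ may be Valdivia when $K$ is not. Their space is a compact group, hence a continuous image of a Cantor cube. By (1), no infinite closed subspace of our space is a continuous image of any Valdivia compactum. We also know of no earlier infinite openly generated compactum without non-trivial convergent sequences. In the language of \cite{HS}, parts (1) and (4) give an infinite Boolean algebra with the Freese--Nation property and with no countably infinite homomorphic image.

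Unlike the space of \cite{BG2}, ours contains $\beta\om$ and so is not an Efimov space. Its weight is also larger. This is unavoidable: we shall see that no infinite compact space of weight at most $\om_1$ satisfies both (1) and (3).

In Section \ref{construction} we define $K$ and prove (1). Section \ref{averaging} contains the proofs of (2)--(4) and of the lower bound on the weight.

\section{Absence of convergent sequences}\label{construction}
\noindent
The space is built in $\om_1$ steps. At each step, for every disjoint sequence $(U_n)_n$ of clopen sets, we add many two-valued coordinates. Each of them is forced to equal $n \bmod 2$ on a part of $U_n$ of relative measure $1/(n+1)$, and is free elsewhere. Averages do not notice these constraints in the limit. On the other hand, by the pigeonhole principle, for any countable set of points one of the new coordinates is constrained at all of those points which lie in $\bigcup_nU_n$.

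Two ingredients of this plan are known. Destroying convergent sequences along an inverse system goes back to Fedorchuk \cite{Fedorchuk}. Adjoining sets of asymptotically vanishing measure, which does not disturb a given convergent sequence of measures, is the device used in the iterated construction of \cite[Section 2]{BS} and in Plebanek's example \cite[Section 4]{BKS}. Here the small sets are defined by coincidences between \emph{pairs} of independent coordinates. They therefore remain small when one member of the pair is held fixed, and this is what will produce projections in $C(K)$.

We first describe a single block of coordinates. Let
$$
T=\prod_{n\in\om}\{0,1,\dots,n\}.
$$
For $W\sub\con^+$ let $J(W)$ be the family of subsets of $W$ with one or two elements, and put $J=J(\con^+)$. Let $D_j=T$ if $|j|=1$ and $D_j=\{0,1\}$ if $|j|=2$, and let
$$
D=\prod_{j\in J}D_j.
$$
The coordinates of $d\in D$ at $\{v\}$ and at a pair $\{v,w\}$ are denoted by $t_v(d)$ and $z_{vw}(d)$.

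For $n\in\om$, say that a pair $\{v,w\}$ is \emph{$n$-locked in $d$} if $t_v(d)(n)=t_w(d)(n)$. Let $\rho_n(d)$ be obtained from $d$ by resetting $z_{vw}(d)$ to $n\bmod 2$ for every $n$-locked pair and leaving all other coordinates alone. Let $\rho_\om$ be the identity of $D$. Each $\rho_n\colon D\to D$ is continuous and idempotent. Give $\om+1$ the order topology and put
$$
G=\{(n,d)\in(\om+1)\times D\colon \rho_n(d)=d\}.
$$
This set is closed, since its complement is the union over $n<\om$ of the open sets $\{n\}\times\{d\colon\rho_n(d)\ne d\}$.

By recursion on $\alpha\le\om_1$ we define increasing index sets $I_\alpha$ and closed sets $K_\alpha\sub\prod_{i\in I_\alpha}D_i$. Start with $I_0=\{*\}$ and $K_0=D_*=T$. Given $K_\alpha$, let $F_\alpha$ be the set of all continuous maps $K_\alpha\to\om+1$, and put
$$
I_{\alpha+1}=I_\alpha\sqcup(F_\alpha\times J),\qquad D_{(f,j)}=D_j.
$$
For a point $x$ of the product and $f\in F_\alpha$, let $x^f\in D$ be the restriction of $x$ to the block $\{f\}\times J$. Define
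$$
K_{\alpha+1}=\{x\colon x\res I_\alpha\in K_\alpha\mbox{ and }(f(x\res I_\alpha),x^f)\in G\mbox{ for all }f\in F_\alpha\}.
$$
At a limit $\gamma$ let $I_\gamma=\bigcup_{\alpha<\gamma}I_\alpha$ and
$$
K_\gamma=\{x\colon x\res I_\alpha\in K_\alpha\mbox{ for all }\alpha<\gamma\}.
$$
Finally, put $I=I_{\om_1}$, $\Omega=\prod_{i\in I}D_i$ and $K=K_{\om_1}\sub\Omega$. This is a zero-dimensional compact space.

Any point of $\Omega$ can be corrected, level by level, to a point of $K$. Define $r\colon\Omega\to K$ recursively by
\begin{equation}\label{r}
r(u)_*=u_*,\qquad r(u)^f=\rho_{f(r(u)\res I_\alpha)}(u^f)\quad\mbox{for }f\in F_\alpha.
\end{equation}
We do not claim that $r$ is continuous. If $u\res I_\alpha\in K_\alpha$, then $r(u)\res I_\alpha=u\res I_\alpha$. Hence $r$ is the identity on $K$, and $K$ projects onto each $K_\alpha$. From now on we regard the members of $F_\alpha$ as functions on $K$. They are precisely the continuous maps $K\to\om+1$ which depend only on the coordinates in $I_\alpha$.

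If $|I_\alpha|\le\con^+$, then $K_\alpha$ has at most $\con^+$ clopen sets, and so $|F_\alpha|\le(\con^+)^\om=\con^+$. By induction $|I|\le\con^+$. Since $r$ does not change the $T$-valued coordinates, $K$ maps continuously onto $T^{\con^+}$. Thus the weight of $K$ is exactly $\con^+$.

\begin{lem}\label{separation}
Let $(U_n)_n$ be pairwise disjoint, possibly empty, clopen subsets of $K$, and let $Y\sub K$ be countable. Then some clopen $Z\sub K$ contains $Y\cap U_n$ for every odd $n$ and misses $Y\cap U_n$ for every even $n$.
\end{lem}
\begin{proof}
Let $f$ be equal to $n$ on $U_n$ and to $\om$ outside $\bigcup_nU_n$. This function is continuous. Each $U_n$ depends on finitely many coordinates, so $f\in F_\alpha$ for some $\alpha<\om_1$.

To each $v<\con^+$ assign the point $(t_v(y^f))_{y\in Y}$ of $T^Y$. As $|T^Y|\le\con$, there are $v\ne w$ with $t_v(y^f)=t_w(y^f)$ for all $y\in Y$. If $y\in Y\cap U_n$, then $(n,y^f)\in G$ and the pair $\{v,w\}$ is $n$-locked in $y^f$. Therefore $z_{vw}(y^f)=n\bmod2$, and we may take
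$$
Z=\{x\in K\colon z_{vw}(x^f)=1\}.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $Y\sub K$ be countable. By Urysohn's extension theorem \cite[1.17]{GJ}, it is enough to show that any two non-empty sets $Y_0,Y_1$ which are completely separated in $Y$ are completely separated in $K$. Neither of these sets meets the closure of the other in $K$.

Write $Y_0=\{y_0,y_2,\dots\}$ and $Y_1=\{y_1,y_3,\dots\}$, allowing repetitions. Choose a clopen neighbourhood $B_n$ of $y_n$ which misses $Y_1$ if $n$ is even and misses $Y_0$ if $n$ is odd. Put $U_n=B_n\setminus\bigcup_{k<n}B_k$. Then $Y_0\sub\bigcup_nU_{2n}$ and $Y_1\sub\bigcup_nU_{2n+1}$. Lemma \ref{separation} gives a clopen set which contains $Y_1$ and misses $Y_0$, as required.

If $K$ had a non-trivial convergent sequence, it would have one whose terms $x_n$ are distinct from each other and from the limit. The continuous function $x_n\mapsto(-1)^n$ would then have no continuous extension to $K$.
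\end{proof}

\section{Averaging operators and the space of measures}\label{averaging}
\noindent
We now show that $C(K)$ has a commuting family of projections much like the conditional expectations on a Cantor cube. They are regular averaging operators in the sense of Pe\l czy\'nski \cite{Pelczynski}. Such operators were also the tool for proving the $1$-Plichko property in \cite{BK}.

Each $f\in F_\alpha$ is determined by countably many clopen sets. Fix a countable set $\sigma(f)\sub I_\alpha$ such that $f(x)=f(x')$ whenever $x,x'\in K$ agree on $\sigma(f)$. Call $S\sub I$ \emph{admissible} if $*\in S$ and for each $f\in\bigcup_{\alpha<\om_1}F_\alpha$ there is a set $W=W_f(S)\sub\con^+$ such that
\begin{itemize}
\item $S\cap(\{f\}\times J)=\{f\}\times J(W)$;
\item if $W\neq\emptyset$, then $\sigma(f)\sub S$.
\end{itemize}
Every $I_\alpha$ is admissible. The admissible sets are closed under intersections and under unions of chains. By closing off in $\om$ steps we see that every countable subset of $I$ lies in a countable admissible set.

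For admissible $S$ let $\pi_S(x)=x\res S$ and $K_S=\pi_S[K]$. Let $C_S$ be the algebra of those $g\in C(K)$ which depend only on the coordinates in $S$. It is isometric to $C(K_S)$, and so it is separable when $S$ is countable. The rest of Theorem \ref{main} is a consequence of the next result.

\begin{thm}\label{operators}
There are positive linear projections $A_S$ of $C(K)$ onto $C_S$, of norm one and indexed by the admissible sets, such that
\begin{itemize}
\item[(a)] $A_SA_{S'}=A_{S\cap S'}$ for all admissible $S$ and $S'$;
\item[(b)] if $g\in C(K)$ is non-negative and $g(x)>0$, then $(A_Sg)(x)>0$.
\end{itemize}
\end{thm}

\noindent
Before proving it we derive what we need. A \emph{$1$-projectional skeleton} in a Banach space $X$ is a family $(A_s)_{s\in\Gamma}$ of norm one projections with separable ranges, indexed by a directed partial order, such that:
\begin{itemize}
\item the ranges cover $X$;
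\item $A_sA_t=A_tA_s=A_s$ whenever $s\le t$;
\item every increasing sequence $(s_n)_n$ in $\Gamma$ has a supremum $s$, and $A_s[X]$ is the closure of $\bigcup_nA_{s_n}[X]$.
\end{itemize}
Kubi\'s \cite[Theorem 27]{Kubis} proved that $X$ is $1$-Plichko if and only if it has a $1$-projectional skeleton whose members commute. We also use the fact that $P(K)$ is Valdivia whenever $C(K)$ is $1$-Plichko (see \cite[Section 5.1]{Kalenda}). Neither result is needed for part (2).

\begin{proof}[Proof of Theorem \ref{main}(2)--(4)]
Let $\Gamma$ be the family of countable admissible sets, ordered by inclusion. Every continuous function on $K$ depends on countably many coordinates, so every countable subset of $C(K)$ lies in $C_S$ for some $S\in\Gamma$.

(2) Let $(g_n)_n$ be a sequence in a limited subset of $C(K)$, and take $S\in\Gamma$ with all $g_n$ in $C_S$. Bounded operators send limited sets to limited sets, and $A_Sg_n=g_n$. So $\{g_n\colon n\in\om\}$ is limited in the separable space $C_S$, and hence relatively compact. This is the Gelfand--Phillips property.

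Next let $O_n\sub P(K)$, $n\in\om$, be non-empty open sets. Pick $\mu_n\in O_n$, and a basic neighbourhood of $\mu_n$ inside $O_n$. Take $S\in\Gamma$ such that $C_S$ contains the countably many functions defining these neighbourhoods. The probability measure $A_S^*\mu_n$ agrees with $\mu_n$ on $C_S$, and so it belongs to $O_n$. The compact set $A_S^*[P(K)]$ is metrisable, because the separable space $C_S$ separates its points. Hence $(A_S^*\mu_n)_n$ has a convergent subsequence.

(3) If $S$ is the union of an increasing sequence $(S_n)_n$ in $\Gamma$, then $S\in\Gamma$, and $\bigcup_nC_{S_n}$ is dense in $C_S$ by the Stone--Weierstrass theorem. Together with (a), this shows that $(A_S)_{S\in\Gamma}$ is a commuting $1$-projectional skeleton. Now apply the two results quoted above.

(4) The spaces $K_S$, $S\in\Gamma$, form a continuous $\sigma$-complete inverse system of metrisable compacta with limit $K$. It remains to see that each $\pi_S$ is open. Let $U\sub K$ be clopen. We claim that
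\begin{equation}\label{open}
\pi_S^{-1}[\pi_S[U]]=\{x\in K\colon (A_S\chi_U)(x)>0\}.
\end{equation}
The inclusion $\sub$ follows from (b), since $A_S\chi_U\in C_S$. If $\pi_S(x)\notin\pi_S[U]$, then there is $h\in C_S$ with $\chi_U\le h$ and $h(x)=0$. In that case $0\le (A_S\chi_U)(x)\le h(x)=0$. This proves (\ref{open}). As $\pi_S$ is a quotient map, $\pi_S[U]$ is open.
\end{proof}

\noindent
We turn to Theorem \ref{operators}. Equip $\{0,1\}$ with the uniform probability, and $T$ with the product of the uniform probabilities on its factors. Let $\lambda_D$ and $\lambda$ be the resulting product measures on $D$ and $\Omega$, defined on the product $\sigma$-algebras.

The first lemma deals with one block. For $W\sub\con^+$ and $d,e\in D$, let $\langle d,e\rangle_W$ be the point of $D$ which agrees with $d$ on $J(W)$ and with $e$ elsewhere. For $\varphi\in C(D)$ and $(n,d)\in(\om+1)\times D$ put
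$$
(Q_W\varphi)(n,d)=\int_D\varphi\bigl(\rho_n(\langle d,e\rangle_W)\bigr)\,d\lambda_D(e).
$$
This number depends only on $n$ and on $d\res J(W)$.

\begin{lem}\label{block}
The restriction of $Q_W\varphi$ to $G$ is continuous. If $\varphi\ge0$, $(n,d)\in G$ and $\varphi(d)>0$, then $(Q_W\varphi)(n,d)>0$.
\end{lem}
\begin{proof}
For fixed $n\le\om$ the integrand is a continuous function of $(d,e)$ on the compact space $D\times D$. Hence $(Q_W\varphi)(n,\cdot)$ is continuous, and only continuity at the points $(\om,d)$ needs proof. Since $|Q_W\varphi|\le\|\varphi\|$, by uniform approximation we may assume that $\varphi$ depends only on the coordinates in $J(H)$, for a finite $H\sub\con^+$.

Let $(n,d)\in G$ with $n<\om$. A pair contained in $W$ is $n$-locked in $\langle d,e\rangle_W$ exactly when it is $n$-locked in $d$, and in that case its coordinate already equals $n\bmod2$. So $\rho_n$ can change $\langle d,e\rangle_W$ on $J(H)$ only if some pair $\{v,w\}\sub H$ with $w\notin W$ is $n$-locked in $\langle d,e\rangle_W$.

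For such a pair, $t_w(e)(n)$ is uniformly distributed on $n+1$ values. It is compared either with the constant $t_v(d)(n)$ or with the independent variable $t_v(e)(n)$. In both cases the pair is $n$-locked with probability $1/(n+1)$. Therefore
$$
|(Q_W\varphi)(n,d)-(Q_W\varphi)(\om,d)|\le\frac{2\|\varphi\|\,|H|^2}{n+1}.
$$
The bound does not depend on $d$, and $(Q_W\varphi)(\om,\cdot)$ is continuous on $D$. This gives the required continuity.

In the second assertion the integrand is continuous and non-negative, and its value at $e=d$ is $\varphi(\rho_n(d))=\varphi(d)>0$. Every non-empty clopen subset of $D$ has positive measure, so the integral is positive.
\end{proof}

\noindent
The second lemma says that $r$ respects admissible sets. For $u,u'\in\Omega$, let $[u,u']_S$ be the point which agrees with $u$ on $S$ and with $u'$ on $I\setminus S$.

\begin{lem}\label{local}
Let $S$ be admissible and let $u,u'\in\Omega$.
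\begin{itemize}
\item[(i)] If $u\res S=u'\res S$, then $r(u)\res S=r(u')\res S$.
\item[(ii)] $r([r(u),u']_S)=r([u,u']_S)$.
\item[(iii)] The function $g\circ r$ is measurable for every $g\in C(K)$.
\end{itemize}
\end{lem}
\begin{proof}
Each part is proved by induction on the levels $I_\alpha$. The initial and limit steps are immediate, so we consider a block $f\in F_\alpha$.

(i) Suppose that $r(u)$ and $r(u')$ agree on $S\cap I_\alpha$, and that $W=W_f(S)$ is non-empty. Then $\sigma(f)\sub S\cap I_\alpha$, so $f$ takes the same value $n$ at $r(u)$ and at $r(u')$. Since $\rho_n(d)\res J(W)$ depends only on $d\res J(W)$, formula (\ref{r}) shows that $r(u)^f$ and $r(u')^f$ agree on $J(W)$.

(ii) Put $a=[u,u']_S$ and $b=[r(u),u']_S$. By (i) we have $r(u)\res S=r(a)\res S$. So every coordinate of $b$ equals the corresponding coordinate of $a$ or of $r(a)$. Suppose that $r(a)$ and $r(b)$ agree on $I_\alpha$, and let $n=f(r(a))=f(r(b))$. If $n=\om$, then $b^f=a^f$. Otherwise $a^f$ and $b^f$ have the same $T$-valued coordinates and differ at most at $n$-locked pairs, which $\rho_n$ overwrites. In both cases $\rho_n(a^f)=\rho_n(b^f)$, that is, $r(a)^f=r(b)^f$.

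(iii) Suppose that the maps $u\mapsto r(u)_i$, $i\in I_\alpha$, are measurable. For $n<\om$ the set $f^{-1}(n)$ is clopen and is determined by finitely many coordinates in $I_\alpha$. Hence the sets $\{u\colon f(r(u))=n\}$, $n\le\om$, form a countable measurable partition of $\Omega$. On the $n$-th piece we have $r(u)^f=\rho_n(u^f)$, so the coordinates of $r(u)^f$ are measurable. Thus all coordinates of $r$ are measurable. This gives (iii) for locally constant $g$, and the general case follows by uniform approximation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{operators}]
Fix an admissible $S$. For $g\in C(K)$ and $x\in K$ define
$$
(A_Sg)(x)=\int_\Omega g\bigl(r([x,u]_S)\bigr)\,d\lambda(u).
$$
The integral exists by Lemma \ref{local}(iii), and it depends on $x$ only through $x\res S$. For now $A_S$ is a positive linear operator of norm one from $C(K)$ into the bounded functions on $K$, with $A_S1=1$. By Lemma \ref{local}(i) and the equality $r(x)=x$,
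\begin{equation}\label{fibre}
r([x,u]_S)\res S=x\res S\qquad\mbox{for }x\in K,\ u\in\Omega.
\end{equation}
Consequently
\begin{equation}\label{module}
A_S(qg)=q\cdot A_Sg\qquad\mbox{for }q\in C_S,\ g\in C(K).
\end{equation}

\begin{clm}
Let $\alpha\le\om_1$ and $g\in C_{I_\alpha}$. Then $A_Sg$ is continuous. If moreover $g\ge0$ and $g(x)>0$, then $(A_Sg)(x)>0$.
\end{clm}
\begin{proof}
We use induction on $\alpha$. If $\alpha=0$, then $g\in C_S$, and $A_Sg=g$ by (\ref{module}).

Let $\alpha$ be a limit ordinal. Continuity follows because $\bigcup_{\beta<\alpha}C_{I_\beta}$ is dense in $C_{I_\alpha}$. If $g\ge0$ and $g(x)>0$, then $g\ge\varepsilon\chi_U$ for some $\varepsilon>0$ and some clopen $U\ni x$ determined by finitely many coordinates in $I_\alpha$. The inductive hypothesis applies to $\chi_U$ and gives $(A_Sg)(x)>0$.

Now assume the claim for $\alpha$. Consider first a function of the form
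\begin{equation}\label{product}
g(y)=h(y)\prod_{k<m}\varphi_k(y^{f_k}),
\end{equation}
where $h\in C_{I_\alpha}$, the $f_k$ are distinct members of $F_\alpha$, and $\varphi_k\in C(D)$. Put $W_k=W_{f_k}(S)$ and
$$
q_k(y)=(Q_{W_k}\varphi_k)(f_k(y),y^{f_k})\qquad\mbox{for }y\in K.
$$
Since $(f_k(y),y^{f_k})\in G$, each $q_k$ is continuous by Lemma \ref{block}. Moreover:
\begin{itemize}
\item if $W_k\ne\emptyset$, then $\sigma(f_k)\sub S$, and so $q_k\in C_S$;
\item if $W_k=\emptyset$, then $q_k(y)$ depends only on $f_k(y)$, and so $q_k\in C_{I_\alpha}$.
\end{itemize}

Fix $x\in K$ and write $y(u)=r([x,u]_S)$. The values $h(y(u))$ and $n_k=f_k(y(u))$ depend only on $u\res I_\alpha$, and by (\ref{r})
$$
y(u)^{f_k}=\rho_{n_k}\bigl(\langle x^{f_k},u^{f_k}\rangle_{W_k}\bigr).
$$
Keep $u\res I_\alpha$ fixed and integrate $g(y(u))$ over the independent blocks $u^{f_k}$, $k<m$. The result is
$$
h(y(u))\prod_{k<m}(Q_{W_k}\varphi_k)(n_k,x^{f_k})=h(y(u))\prod_{k<m}q_k(y(u)).
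$$
The equality holds because $x^{f_k}$ and $y(u)^{f_k}$ agree on $J(W_k)$, by (\ref{fibre}). Fubini's theorem and (\ref{module}) now yield
\begin{equation}\label{step}
A_Sg=A_S\Bigl(h\prod_{k<m}q_k\Bigr)=\Bigl(\prod_{W_k\ne\emptyset}q_k\Bigr)\cdot A_S\Bigl(h\prod_{W_k=\emptyset}q_k\Bigr).
\end{equation}
In the last term $A_S$ is applied to a member of $C_{I_\alpha}$. So $A_Sg$ is continuous by the inductive hypothesis. The functions (\ref{product}) span a dense subspace of $C_{I_{\alpha+1}}$ by the Stone--Weierstrass theorem, and continuity follows for all $g\in C_{I_{\alpha+1}}$.

A non-negative member of $C_{I_{\alpha+1}}$ which is positive at $x$ dominates a function (\ref{product}) with non-negative factors such that $h(x)>0$ and $\varphi_k(x^{f_k})>0$ for all $k$. Indeed, take a small multiple of the characteristic function of a basic clopen neighbourhood of $x$. By Lemma \ref{block} the corresponding functions $q_k$ are non-negative and satisfy $q_k(x)>0$. By the inductive hypothesis the right-hand side of (\ref{step}) is then positive at $x$. Since $A_S$ is a positive operator, the claim follows.
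\end{proof}

\noindent
Apply the claim with $\alpha=\om_1$. It gives (b), and it shows that $A_S$ maps $C(K)$ into $C_S$. By (\ref{module}), $A_S$ is the identity on $C_S$.

It remains to prove (a). For a bounded measurable function $\psi$ on $\Omega$ let
$$
(E_S\psi)(u)=\int_\Omega\psi([u,u']_S)\,d\lambda(u').
$$
Thus $E_S$ integrates out the coordinates outside $S$, and $E_SE_{S'}=E_{S\cap S'}$ holds pointwise by Fubini's theorem. By Lemma \ref{local}(ii) we have $(A_Sg)\circ r=E_S(g\circ r)$ for every $g\in C(K)$. Hence
$$
(A_SA_{S'}g)\circ r=E_SE_{S'}(g\circ r)=E_{S\cap S'}(g\circ r)=(A_{S\cap S'}g)\circ r.
$$
As $r$ maps $\Omega$ onto $K$, this proves (a).
\end{proof}

\noindent
Theorem \ref{main} is now proved. The cardinal $\con^+$ entered only through the pigeonhole argument in Lemma \ref{separation}. The next result shows that it cannot in general be lowered.

\begin{prop}\label{small}
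If $L$ is an infinite compact space of weight at most $\om_1$ and $C(L)$ is $1$-Plichko, then $L$ has a non-trivial convergent sequence.
\end{prop}
\begin{proof}
Let $(A_s)_{s\in\Gamma}$ be a $1$-projectional skeleton in $C(L)$, with ranges $X_s$. Every separable subspace of $C(L)$ lies in some $X_s$, with $s$ above any prescribed index. Repeating this $\om$ times and taking the supremum, we can also arrange that $X_s$ is a subalgebra containing the constants.

Hence there is an increasing sequence $(s_\alpha)_{\alpha<\om_1}$ such that the $X_{s_\alpha}$ are infinite-dimensional unital subalgebras with dense union, and $X_{s_\gamma}$ is the closure of $\bigcup_{\alpha<\gamma}X_{s_\alpha}$ for limit $\gamma$. Write $X_{s_\alpha}=C(L_\alpha)$. The spaces $L_\alpha$ form a continuous inverse system of infinite metrisable compacta with limit $L$.

Start with a convergent sequence of distinct points in $L_0$. We lift it, together with its limit, along the system. Coherent lifts converge at every limit stage, including $\om_1$. So it suffices to lift a convergent sequence $y_n\to y$ through the bonding map $p\colon L_{\alpha+1}\to L_\alpha$.

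For $a\in L_\alpha$ and $g\in C(L_{\alpha+1})$ put $\mu_a(g)=(A_{s_\alpha}g)(a)$. Since $\|\mu_a\|\le1=\mu_a(1)$, this defines a probability measure, and it depends continuously on $a$. Its image under $p$ is $\delta_a$, so it is concentrated on $p^{-1}(a)$.

Choose $x$ in the support of $\mu_y$. For every open $U\ni x$ we have
$$
\liminf_n\mu_{y_n}(U)\ge\mu_y(U)>0,
$$
so $U$ meets $p^{-1}(y_n)$ for all large $n$. Let $x_n$ be a point of $p^{-1}(y_n)$ nearest to $x$ in a fixed compatible metric. Then $x_n\to x$.
\end{proof}

\begin{cor}
Under the continuum hypothesis no infinite compact space of weight less than $\con^+$ satisfies both (1) and (3) of Theorem \ref{main}.
\end{cor}

\noindent
We close with two questions that our construction leaves unanswered. The projections of Theorem \ref{operators} make $C(K)$ resemble the space of continuous functions on a Cantor cube, and one may ask how far the resemblance can go.

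\begin{prob}
Is there a compact space $K$ without non-trivial convergent sequences such that $C(K)$ is isomorphic to $C(2^\kappa)$ for some infinite $\kappa$?
\end{prob}

\noindent
The second question is whether Theorem \ref{main} and the example of \cite{BG2} have a common strengthening.

\begin{prob}
Is it consistent that $C(K)$ is $1$-Plichko for some infinite compact space $K$ which contains neither a non-trivial convergent sequence nor a copy of $\beta\om$?
\end{prob}

\end{document}
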